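\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,a4wide,theorem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\L}{\mathbb{L}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\ch}{{\bf H}^2_{\C}}
\newcommand{\cp}{{\bf P}^2_{\C}}
\newcommand{\PU}{{\rm PU}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Pf}{\noindent{\sc Proof}. }
\newcommand{\EPf}{\hbox{}\hfill$\Box$\medskip}

\title{Non-arithmetic complex hyperbolic lattices\\ via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Deraux, Parker and Paupert that
produces five commensurability classes of non-arithmetic lattices in
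$\PU(2,1)$. It uses no fundamental domain, no computer search and no
K\"ahler--Einstein metric. The groups are the monodromy groups of a linear
differential system on the complement of Klein's 21 lines, and one
application of the maximum principle shows that the solutions take values in
the ball.
\end{abstract}

\section{Introduction}

By theorems of Margulis~\cite{margulis}, Corlette~\cite{corlette} and
Gromov--Schoen~\cite{gs}, an irreducible symmetric space of non-compact type
can have a non-arithmetic lattice of isometries only if it is a real or
complex hyperbolic space. In the real case such lattices are
plentiful~\cite{gps}. In complex dimension at least two very few are known,
and the difficulty is always to prove that some explicit group is discrete
and has finite covolume. The first examples in $\PU(2,1)$ are those of
Mostow~\cite{mostow} and Deligne--Mostow~\cite{dm}. Their list of
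commensurability classes was first enlarged by Deraux, Parker and
Paupert~\cite{dpp}; see~\cite{dpp2} and~\cite{yu} for later additions.

The groups in~\cite{dpp} are generated by a complex reflection $R_1$ of
angle $\psi$ and an element $J$ of order three. They are denoted by
$\Gamma(\psi,\tau)$, where $\tau=\tr(R_1J)$; matrices are given in
Section~\ref{sec:generators}. Our goal is a simpler proof of the main
theorem of that paper.

\begin{theorem}[Deraux--Parker--Paupert]\label{thm:main}
Put $\tau=-(1+i\sqrt7)/2$, and write $\Gamma_p=\Gamma(2\pi/p,\tau)$ for a
non-zero integer $p$. The group $\Gamma_p$ is a lattice in $\PU(2,1)$
exactly when $p\in\{3,4,5,6,8,12\}$. Among these six lattices,
\begin{enumerate}
\item the cocompact ones are those with $p\in\{3,5,8,12\}$;
\item the only arithmetic one is $\Gamma_3$.
\end{enumerate}
No two of them are commensurable, and none is commensurable to a
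Deligne--Mostow lattice.
\end{theorem}

The original proof builds a fundamental polyhedron with 28 sides and
certifies its combinatorics by computer. Deraux~\cite{deraux} later showed
that the quotients are birational to the quotient of $\cp$ by Klein's group
of order 168. He obtains the ball quotients from the equality case of the
orbifold Miyaoka--Yau inequality, due to Kobayashi, Nakamura and Sakai, after
checking log-canonicity, ampleness and Chern numbers. He then identifies
their groups with the $\Gamma_p$, using Naruki's work on the fundamental
group of the complement of Klein's lines, the classification of sporadic
triangle groups and the non-discreteness results of~\cite{census}. As he
points out, the same ball quotients occur in the general theory of
Couwenberg, Heckman and Looijenga~\cite{chl}, and some of them already
in~\cite{bhh}.

We start from the differential system of~\cite{chl} for Klein's lines (see
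also~\cite{yoshida} for earlier uniformizing equations), but we use none of
the theorems of that paper. Two observations take their place.

The first is that the monodromy can be computed on the Klein quartic, which
carries the whole fundamental group by the Lefschetz theorem. The quotient of
the quartic by Klein's group has just three special points, and the loops
around them give $R_1$, $J$ and $(R_1J)^{-1}$. This identifies the monodromy
group with $\Gamma_p$ and supplies the invariant Hermitian form
(Proposition~\ref{prop:monodromy}). It fits with Parker's
result~\cite{parker} that $\Gamma_p$ is a higher hypergeometric group.

The second is that the Hermitian norm of the solution tends to zero at
infinity on the Milnor fibre of the arrangement. It has no local maximum
there, so it is negative (Proposition~\ref{prop:ball}). This replaces the
deformation and convexity argument by which negativity is obtained
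in~\cite{chl}. We have not found these two steps in the literature.

The other ingredients are adaptations of known arguments. Once the
developing map is bounded, we extend it across the boundary in the manner
of~\cite{dm} and~\cite{chl}; the same use of the Jacobian at a crossing
appears in~\cite{yu}. The non-discreteness argument is a condensed form of
the method of~\cite{census}, and the arithmetic statements
follow~\cite{paupert} and~\cite{dpp}. All of these are proved here. The
results we quote are classical, and none of them concerns the groups
$\Gamma_p$.

Sections~\ref{sec:chg} and~\ref{sec:discrete} contain background and three
elementary lemmas. The developing map is constructed in
Section~\ref{sec:dev}, and Section~\ref{sec:apply} deduces that the six
groups are lattices. The other values of $p$ are excluded in
Section~\ref{sec:other}. Section~\ref{sec:arith} treats commensurability and
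arithmeticity.

\section{Complex hyperbolic geometry}\label{sec:chg}

\subsection{Complex hyperbolic space}

Let $\C^{2,1}$ be $\C^3$ with a Hermitian form $\langle\cdot,\cdot\rangle$
of signature $(2,1)$. The negative lines form the complex hyperbolic plane
$\ch\subset\cp$, which is the unit ball in suitable affine coordinates
(see~\cite{goldman}). A unitary matrix with a fixed point in $\ch$ is
diagonalizable. By the Schwarz lemma, a holomorphic map from a disk or a
bidisk to $\ch$ is Lipschitz for the Poincar\'e metric, with a universal
constant.

The {\bf complex reflection} with non-null polar vector $v$ and multiplier
$\lambda$, $|\lambda|=1$, is the map
$u\mapsto u+(\lambda-1)\langle u,v\rangle v/\langle v,v\rangle$. For two
non-null vectors we write
$$
c(v,v')=\frac{|\langle v,v'\rangle|^2}{\langle v,v\rangle\langle v',v'\rangle}.
$$
They span a non-degenerate plane exactly when $c(v,v')\neq1$.

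\subsection{A maximum principle}

\begin{lemma}\label{lem:max}
If $F$ is a holomorphic immersion of a complex surface into $\C^{2,1}$, then
$\langle F,F\rangle$ has no local maximum.
\end{lemma}

\Pf
Every plane in $\C^{2,1}$ meets a positive definite plane non-trivially. So
through any point of the surface there is a holomorphic disk whose image
$\gamma(t)$ under $F$ has a positive tangent vector. Then
$\partial_t\partial_{\bar t}\langle\gamma,\gamma\rangle
=\langle\gamma',\gamma'\rangle>0$, which is impossible at a local maximum.
\EPf

\section{Discrete groups and lattices}\label{sec:discrete}

\subsection{Lattices and arithmeticity}\label{sec:criterion}

The {\bf adjoint trace field} of a lattice in $\PU(2,1)$ is generated over
$\Q$ by the numbers $|\tr\gamma|^2=1+\tr{\rm Ad}\,\gamma$, where $\gamma$
runs over unitary lifts of its elements. It depends only on the
commensurability class. For a Deligne--Mostow lattice it is
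$\Q(\cos(2\pi/N))$ for some integer $N$. Both facts are
in~\cite[\S12]{dm}, as is the following criterion
(\cite[Lemma~4.1]{mostow}, \cite[Corollary~12.2.8]{dm}).

\begin{proposition}\label{prop:criterion}
Let $\L$ be a CM field and $H$ a Hermitian form over $\L$ of signature
$(2,1)$. Let $\Gamma$ be a lattice in $\PU(H)$ that is represented by
matrices in ${\rm U}(H,\mathcal{O}_\L)$ and has adjoint trace field
$k=\L\cap\R$. Then $\Gamma$ is arithmetic if and only if $H^\sigma$ is
definite for every embedding $\sigma:\L\to\C$ that is not the identity on
$k$.
\end{proposition}

\subsection{The uniformization theorem}

A {\bf complex hyperbolic structure} on an orbifold is given by local
biholomorphisms from its charts to $\ch$, such that chart groups and changes
of chart are induced by elements of $\PU(2,1)$. It determines a Riemannian
metric and a holonomy representation of the orbifold fundamental group. We
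use the following standard fact (\cite[Chapter~13]{thurston},
\cite[Chapter~III.$\mathcal{G}$]{bh}).

\begin{theorem}\label{thm:unif}
Let $X$ be a connected complex hyperbolic orbifold whose metric is complete.
Then its holonomy group $\Gamma$ is discrete, and $X$ is isometric to
$\Gamma\backslash\ch$.
\end{theorem}

\subsection{Two tests for discreteness}

Here $H$ is any non-degenerate Hermitian form on $\C^3$. The first test is a
version of J\o rgensen's inequality.

\begin{lemma}\label{lem:jorgensen}
Let $Z,Z'$ be complex reflections of the same finite order $n\geqslant2$,
with polar vectors $v,v'$. Suppose that $c=c(v,v')$ is positive and
different from $1$. If $Z,Z'$ generate a discrete subgroup of $\PU(H)$, then
$4\sin^2(\pi/n)\max(1,c)\geqslant1$.
\end{lemma}

\Pf
Put $v_0=v'$. Let $Z_j$ be the reflection with polar vector $v_j$ and
multiplier $e^{2\pi i/n}$, and put $v_{j+1}=Z_jv$. All the $Z_j$ lie in the
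group, and all the $v_j$ lie in the non-degenerate plane spanned by $v,v'$.
The numbers $c_j=c(v,v_j)$ satisfy $c_{j+1}=|1+(e^{2\pi i/n}-1)c_j|^2$, that
is,
$$
c_{j+1}-1=4\sin^2(\pi/n)\,c_j\,(c_j-1).
$$
If the inequality fails, then $c_j$ stays between $c$ and $1$, and tends to
$1$ without reaching it. So the lines $\C v_j$ tend to $\C v$ and differ
from it. Hence the sequence $Z_j$ converges and is not eventually constant.
\EPf

\begin{lemma}\label{lem:galois}
Suppose that $T\in{\rm U}(H)$ preserves a non-degenerate plane, on which it
has determinant $\lambda^2$ and trace $\lambda(2-t)$, with $|\lambda|=1$ and
$0<t<4$. If $T$ generates a discrete subgroup of $\PU(H)$, then $t$ is
algebraic and all its Galois conjugates lie in $[0,4]$.
\end{lemma}

\Pf
Write $2-t=2\cos\phi$. On the plane, $T$ has the distinct eigenvalues
$\lambda e^{\pm i\phi}$, and it preserves the orthogonal line. So its powers
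are bounded. By discreteness it has finite order in $\PU(H)$, and
$e^{i\phi}$ is a root of unity.
\EPf

\section{Construction of the developing map}\label{sec:dev}

\subsection{Generators}\label{sec:generators}

Put $\theta=2\pi/p$, $a=e^{i\theta/3}$, $q=a^3$ and $\zeta=e^{2\pi i/7}$.
Note that $\tau=\zeta^3+\zeta^5+\zeta^6$, $|\tau|^2=2$ and
$\tau^2=\bar\tau-1$. As in~\cite{dpp}, we consider the matrices
$$
R_1=\begin{bmatrix}a^2&\tau&-a\bar\tau\\0&\bar a&0\\0&0&\bar a\end{bmatrix},
\qquad
J=\begin{bmatrix}0&0&1\\1&0&0\\0&1&0\end{bmatrix},
\qquad
H=\begin{bmatrix}\alpha&\beta&\bar\beta\\ \bar\beta&\alpha&\beta\\
\beta&\bar\beta&\alpha\end{bmatrix}
$$
in a basis $\n_1,\n_2,\n_3$, where $\alpha=2-2\cos\theta$ and
$\beta=(\bar a^2-a)\tau$. The matrices $R_1$ and $J$ preserve the form
$\langle u,v\rangle=v^*Hu$, and $\Gamma_p$ is the projective group that they
generate. Set $R_2=JR_1J^{-1}$ and
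$$
\xi=|q\bar\tau-1|^2=3+\cos\theta+\sqrt7\sin\theta .
$$
From $|\beta|^2=2\alpha$ and $\beta^2=-\bar a\alpha\tau^2$ we obtain the
cofactors and the determinant of $H$:
\begin{equation}\label{eq:minors}
\alpha^2-|\beta|^2=-2\alpha\cos\theta,\qquad
|\beta^2-\alpha\bar\beta|^2=\alpha^2\xi,\qquad
\det H=\alpha(4\cos^2\theta-\xi).
\end{equation}
For $p\geqslant3$ we have
$4\cos^2\theta-\xi=(4\cos\theta+3)(\cos\theta-1)-\sqrt7\sin\theta<0$. Since
$\alpha>0$, the signature of $H$ is then $(2,1)$.

From now until the end of Section~\ref{sec:apply}, we assume that
$p\in\{3,4,5,6,8,12\}$. The next lemma is a case of Levelt's rigidity
theorem (see~\cite{beukers}).

\begin{lemma}\label{lem:rigid}
Let $R,J'\in{\rm SL}(3,\C)$. Suppose that $R-\bar aI$ has rank one, that
$J'^3=I$, and that $RJ'$ has eigenvalues $\zeta^3,\zeta^5,\zeta^6$. Then the
pair $(R,J')$ is conjugate to $(R_1,J)$.
\end{lemma}

\Pf
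Let $v$ span the image of $R-\bar aI$. The span of $v,J'v,J'^2v$ is
invariant under $R$ and $J'$. On the quotient by this span, $RJ'$ acts as
$\bar aJ'$, whose eigenvalues are $3p$-th roots of unity. Since $7\nmid 3p$,
the quotient is zero. In the basis $v,J'v,J'^2v$ we have $J'=J$, and $R$
agrees with $R_1$ except that its first row is $(a^2,s,t)$ for some $s,t$.
Finally $\tau=\tr(RJ)=s$ and $\bar\tau=\tr((RJ)^{-1})=-\bar at$.
\EPf

\subsection{Klein's arrangement}\label{sec:klein}

Let $V=\C^3$ with its standard positive form. Let $G\subset{\rm SU}(3)$ be
Klein's group of order 168, which acts irreducibly on $V$ and preserves the
quartic
$$
Q=\{x_0^3x_1+x_1^3x_2+x_2^3x_0=0\}\subset\cp .
$$
We recall the following classical facts (see~\cite{klein}, \cite{elkies},
\cite{bhh}).
\begin{itemize}
\item[(K1)] The group $G$ has 21 involutions. Each fixes a line of $\cp$
pointwise, called a {\bf mirror}, and no other non-trivial element does. The
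singular points of the union $\A$ of the mirrors are $m$-fold points with
$m=3$ or $4$. The stabilizer of such a point acts near it as the dihedral
reflection group $I_2(m)$ of order $2m$.
\item[(K2)] The quotient $Q/G$ is a sphere, over which $Q$ is branched at
three points, with orders $2$, $3$ and $7$. The elements of order $3$ have
eigenvalues $1,e^{\pm2\pi i/3}$.
\end{itemize}
The stabilizer of $[1:0:0]\in Q$ is generated by the projective map
${\rm diag}(1,\zeta^3,\zeta)$. The tangent line at this point is $x_1=0$, so
this generator rotates $Q$ by the angle $+2\pi/7$. Its eigenvalues are
proportional to $\zeta,\zeta^2,\zeta^4$.

We also view a mirror $M$ as a plane $\{\ell_M=0\}$ in $V$, and an $m$-fold
point $L$ as a line in $V$. Let $P_M$ and $P_L$ be the orthogonal
projections onto $M^\perp$ and $L^\perp$. Schur's lemma, applied to $G$ and
to $I_2(m)$, gives
\begin{equation}\label{eq:schur}
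\sum_MP_M=7I,\qquad\sum_{M\supset L}P_M=\frac m2P_L .
\end{equation}
Put $\delta=\prod_M\ell_M$, $V^\circ=\{\delta\neq0\}$ and
$Y^\circ=\cp\setminus\A$.

\subsection{Definition of the developing map}

Let $\kappa=1-2/p$, so that $1/3\leqslant\kappa<1$. On $V^\circ$, consider
the following system for an invertible $3\times3$ matrix $\Psi$. It is the
Dunkl system of~\cite{chl}.
\begin{equation}\label{eq:dunkl}
d\Psi=-\Psi\,\Omega,\qquad\Omega=\kappa\sum_MP_M\frac{d\ell_M}{\ell_M}.
\end{equation}
The system is integrable. Indeed $d\Omega=0$, and the residue of
$\Omega\wedge\Omega$ along $M$ is, up to sign,
$\kappa^2\sum_{M'\neq M}[P_M,P_{M'}]\,d\log\ell_{M'}|_M$. The form
$d\log\ell_{M'}|_M$ depends only on $L=M\cap M'$, and $P_M$ commutes with
$P_L$, so the residue vanishes by~\eqref{eq:schur}. Thus
$\Omega\wedge\Omega$ is holomorphic on $V$. Being invariant under scaling,
it is zero.

Fix a multivalued solution $\Psi$. Its determinant is a constant times
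$\delta^{-\kappa}$. Define
$$
F(x)=\frac{\Psi(x)\,x}{1-7\kappa}.
$$
Since $(P_Mx)\,d\ell_M/\ell_M=P_M\,dx$, equations~\eqref{eq:schur}
and~\eqref{eq:dunkl} give $dF=\Psi\,dx$. So $F$ is a multivalued local
biholomorphism, and by Euler's identity it is homogeneous of degree
$1-7\kappa\neq0$. Its projectivization is therefore a multivalued local
biholomorphism
$$
\Phi=[F]:Y^\circ\longrightarrow\cp,
$$
the {\bf developing map}. For $g\in G$, the matrix $\Psi(gx)g$ is again a
solution of~\eqref{eq:dunkl}. Hence all branches of $F$ and of $F\circ g$
differ by constant matrices. Let $\Pi$ be the orbifold fundamental group of
$Y^\circ/G$, that is, the group of all lifts of elements of $G$ to the
universal cover of $Y^\circ$. We get a representation
$\rho:\Pi\to{\rm PGL}(3,\C)$ with $\Phi\circ\gamma=\rho(\gamma)\circ\Phi$.

\subsection{Behaviour at the boundary}

Let $Y$ be the blow-up of $\cp$ at the multiple points of $\A$. The
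components of $Y\setminus Y^\circ$ will be called {\bf boundary curves}. To
each of them we attach an exponent $\nu$, and the order $e$ of the subgroup
of $G$ that fixes it pointwise:
$$
\begin{array}{l|l|c}
\hbox{curve}&\hbox{exponent }\nu&e\\ \hline
\hbox{mirror}&\nu_1=1-\kappa=2/p&2\\
\hbox{exceptional, }m=3&\nu_3=1-3\kappa/2=(6-p)/2p&1\\
\hbox{exceptional, }m=4&\nu_4=1-2\kappa=(4-p)/p&2
\end{array}
$$
In all cases $|\nu|<1$.

Let $y$ be a point on a boundary curve. In suitable orthonormal coordinates
on $V$, a neighborhood of $y=(0,0)$ in $Y$ is parametrized by $x=(1,z,zw)$
if $y$ lies on an exceptional curve, and by $x=(1,z,w)$ otherwise. The
exceptional curve through $y$, if any, is $z=0$. The mirror through $y$, if
any, is $w=0$. The stabilizer of $y$ preserves a flag in $V$, so it acts
diagonally on $(z,w)$. We regard $F$ and $\Psi$ as functions of $(z,w)$, and
all estimates are for bounded $\arg z$ and $\arg w$. When discussing one
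boundary curve, we write $u$ for the coordinate that defines it and $v$ for
the other one.

The determinant $\det(F,\partial_uF,\partial_vF)$ is a constant times
$\delta^{-\kappa}\det(x,\partial_ux,\partial_vx)$. So at a point lying on
only one boundary curve,
\begin{equation}\label{eq:wronskian}
\det(F,\partial_uF,\partial_vF)=\hbox{unit}\times
\begin{cases}
u^{-\kappa}=u^{\nu-1}&\hbox{for a mirror,}\\
u^{1-m\kappa}=u^{2\nu-1}&\hbox{for an exceptional curve.}
\end{cases}
\end{equation}

\begin{lemma}\label{lem:local}
Near $y$ we have $F=z^Aw^Bf(z,w)$, where $f$ is holomorphic at $y$ and $A,B$
are commuting matrices. The eigenvalues of $A$ are $0,\nu_m,\nu_m$ and those
of $B$ are $\nu_1,0,0$, except that $A$ or $B$ is zero if the corresponding
curve is absent. Both matrices are diagonalizable, unless $\nu_m=0$, in which
case $A$ is nilpotent and non-zero.
\end{lemma}

\Pf
By~\eqref{eq:schur}, the residue of $\Omega$ along a boundary curve is
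$(1-\nu)P$, where $P$ is the orthogonal projection $P_M$ or $P_L$. So for
fixed $v\neq0$,
$$
u\,\partial_u\Psi=-\Psi\bigl((1-\nu)P+O(u)\bigr).
$$
By the theory of regular singular points, the monodromy around the curve has
the same eigenvalues as $\exp(2\pi i\nu P)$, and is conjugate to it if
$\nu\neq0$. Gronwall's inequality gives $\Psi=O(|u|^{\nu-1})$. Integrating
$\partial_uF=\Psi\,\partial_ux$, we get
$F=O(|u|^{\min(\nu,0)-\epsilon})$ for every $\epsilon>0$.

Write the two monodromy matrices as $e^{2\pi iA}$ and $e^{2\pi iB}$, where
$A$ and $B$ are polynomials in these matrices and have the stated
eigenvalues. Then $A$ and $B$ commute, and $f=z^{-A}w^{-B}F$ is
single-valued. Along each boundary curve it is
$O(|u|^{-|\nu|-2\epsilon})$. Since $|\nu|<1$, it extends holomorphically.
Finally, if $\nu_m=0$ and $A=0$, then $F$ is holomorphic at a general point
of $z=0$, contrary to~\eqref{eq:wronskian}.
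\EPf

\begin{lemma}\label{lem:root}
Consider a mirror, or an exceptional curve with $\nu<0$, and a point $y$ of
it that lies on no other boundary curve. In suitable affine coordinates on
the target,
$$
\Phi=\bigl(u^{|\nu|}g_0,\ g_1\bigr),
$$
where $g_0,g_1$ are holomorphic functions of $(u^e,v)$, and $g_0$ and
$\partial_vg_1$ do not vanish at $y$.
\end{lemma}

\Pf
Diagonalize $A$ or $B$, and in the exceptional case multiply $F$ by
$u^{-\nu}$. In both cases we obtain a lift of $\Phi$ of the form
$(u^{|\nu|}f_0,f_1,f_2)$, with $f_j$ holomorphic.
By~\eqref{eq:wronskian}, the corresponding determinant for this lift is a
unit times $u^{|\nu|-1}$. Computed directly, it is
$$
\pm|\nu|\,u^{|\nu|-1}\bigl(f_0\,(f_1\partial_vf_2-f_2\partial_vf_1)+O(u)\bigr).
$$
So $f_0$ and $f_1\partial_vf_2-f_2\partial_vf_1$ do not vanish at $y$. We may
assume that $f_2(y)\neq0$, and we put $g_j=f_j/f_2$.

It remains to show that $g_0,g_1$ are even in $u$ when $e=2$. In that case
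$(u,v)\mapsto(-u,v)$ belongs to $G$. Continuation from $u$ to $e^{\pi i}u$
thus turns $\Phi$ into $S\circ\Phi$, for some projective map $S$. Letting
$u\to0$, we see that $S$ fixes pointwise the line where the first coordinate
vanishes. It also fixes $[1:0:0]$, the isolated fixed point of
$S^2={\rm diag}(e^{2\pi i|\nu|},1,1)$. So $S={\rm diag}(s,1,1)$, and
$$
e^{\pi i|\nu|}g_0(-u,v)=s\,g_0(u,v),\qquad g_1(-u,v)=g_1(u,v).
$$
Setting $u=0$ gives $s=e^{\pi i|\nu|}$, so both functions are even.
\EPf

In particular, the monodromy of a positive half-turn around a mirror is
conjugate to ${\rm diag}(q,1,1)$.

\subsection{The monodromy group}

We use the Zariski--Lefschetz theorem in the following form. {\em If a
smooth plane curve $Q$ meets a plane curve $\A$ transversally, at smooth
points of $\A$, then $\pi_1(Q\setminus\A)\to\pi_1(\cp\setminus\A)$ is onto.}
For a general curve of given degree, this is the hyperplane theorem for
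quasi-projective varieties~\cite[Part~II, 5.1]{gm}, applied to a Veronese
embedding. It extends to all such $Q$ because they form a connected,
topologically locally trivial family.

\begin{proposition}\label{prop:monodromy}
After composing $F$ with a constant matrix, we have $\rho(\Pi)=\Gamma_p$.
\end{proposition}

\Pf
By (K2), a point of $Q\cap\A$ has a stabilizer of order exactly $2$, so it
lies on only one mirror. The involution acts non-trivially on the tangent
line to $Q$, so $Q$ is transverse to that mirror. Hence $Q\cap\A$ is the
fibre over the branch point of order $2$, and the theorem above applies. It
follows that $\Pi$ is generated by positive loops $r,j,g$ around the branch
points of orders $2,3,7$ in $Q/G$, which we choose so that $rjg=1$.

The element $r$ is a positive half-turn around a mirror. So $\rho(r)$ has a
lift $R$ conjugate to ${\rm diag}(a^2,\bar a,\bar a)$. The elements $j$ and
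$g$ fix points of the universal cover of $Y^\circ$, and $\Phi$ is a local
biholomorphism there. So, up to a scalar, $\rho(j)$ and $\rho(g)$ have the
same eigenvalues as the corresponding elements of $G$. By
Section~\ref{sec:klein}, $\rho(g)$ has a lift $K$ with eigenvalues
$\zeta,\zeta^2,\zeta^4$. The matrix $J'=R^{-1}K^{-1}$ lifts $\rho(j)$ and
has determinant $1$, so its eigenvalues are $1,e^{\pm2\pi i/3}$. Since
$RJ'=K^{-1}$, Lemma~\ref{lem:rigid} applies.
\EPf

\subsection{The image lies in the ball}

Let $\ch$ be the ball defined by $H$.

\begin{proposition}\label{prop:ball}
Every branch of $\Phi$ takes its values in $\ch$.
\end{proposition}

\Pf
The monodromy matrices of $F$ on $V^\circ$ represent elements of $\Gamma_p$.
Their determinants have modulus one, because $\det\Psi$ is a multiple of
$\delta^{-\kappa}$. So they preserve $H$, and $h=\langle F,F\rangle$ is a
single-valued function on $V^\circ$.

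Consider the Milnor fibre $\Sigma=\{\delta=1\}$, a smooth surface that
covers $Y^\circ$ with 21 sheets. We claim that $h$ tends to zero at infinity
on $\Sigma$. By homogeneity, its value at the points of $\Sigma$ above $[x]$
is
$$
|\delta(x)|^{2\mu}\,h(x),\qquad\mu=\frac{7\kappa-1}{21}>0 .
$$
Near a point where two boundary curves cross, $\delta$ is a unit times
$z^mw$, and Lemma~\ref{lem:local} gives
$$
|\delta|^\mu F=O\bigl(|z|^{m\mu+\min(\nu_m,0)-\epsilon}\,|w|^\mu\bigr).
$$
At the other boundary points the same estimate holds with one factor
omitted. Both exponents are positive for small $\epsilon$, because
$$
m\mu+\nu_m=1-\frac m{21}-\frac{m\kappa}6>1-\frac4{21}-\frac23>0 .
$$
Since $Y$ is compact, the claim follows.

If $h$ were non-negative somewhere on $\Sigma$, it would therefore attain a
maximum on $\Sigma$. This contradicts Lemma~\ref{lem:max}. So $h<0$ on
$\Sigma$, and hence on $V^\circ$.
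\EPf

\section{Applying the uniformization theorem}\label{sec:apply}

Let $Y_p$ be obtained from $\cp$ by blowing up the $m$-fold points if
$\nu_m<0$, deleting them if $\nu_m=0$, and keeping them if $\nu_m>0$. Put
$X=Y_p/G$. To each boundary curve of $Y_p$ we assign the weight
$n=e/|\nu|$. This is $p$ for a mirror, and the other cases are as follows.
$$
\begin{array}{c|cccccc}
p&3&4&5&6&8&12\\ \hline
m=3&\hbox{kept}&\hbox{kept}&\hbox{kept}&\hbox{deleted}&n=8&n=4\\
m=4&\hbox{kept}&\hbox{deleted}&n=10&n=6&n=4&n=3
\end{array}
$$
The special property of our six values of $p$ is that all these weights are
integers.

\subsection{Hypotheses -- charts}

We make $X$ into an orbifold, extending the quotient orbifold $Y^\circ/G$,
with branching order $n$ along the image of each boundary curve. There are
two kinds of charts at the boundary.

Suppose first that $y$ is not a kept multiple point, and use the coordinates
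$(z,w)$. For each boundary curve through $y$, replace its coordinate $u$ by a
new coordinate $t$ with $t^n=u^e$. The resulting bidisk is a chart at the
image of $y$. Its group consists of all the diagonal maps that lift the
action of the stabilizer of $y$.

Suppose next that $y$ is a kept $m$-fold point, so that $(m,p)$ is $(3,3)$,
$(3,4)$, $(3,5)$ or $(4,3)$. Near its image, $X$ is $\C^2/I_2(m)$. This is a
copy of $\C^2$, with branch curve $s_1^2=s_2^3$ for $m=3$ and
$s_2(s_1^2-s_2)=0$ for $m=4$. The finite reflection groups $G_4$, $G_8$,
$G_{16}$, $G_5$ of the Shephard--Todd list act on $\C^2$ with, respectively,
the same quotient and the same branch curve, but with branching order $p$
(see~\cite{bannai}, \cite{os}). A small ball in $\C^2$, with the action of
this group, is a chart at the image of $y$.

\begin{proposition}\label{prop:charts}
The map $\Phi$ defines a complex hyperbolic structure on the orbifold $X$,
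with holonomy group $\Gamma_p$.
\end{proposition}

\Pf
Let $U$ be one of the above charts. Off the boundary curves, $\Phi$ induces
a multivalued local biholomorphism from $U$ to $\ch$, whose branches differ
by elements of $\Gamma_p$. Near a point of a boundary curve other than the
origin, $U$ has coordinates $(t,v)$ with $t^n=u^e$, that is,
$t=u^{|\nu|}$. By Lemma~\ref{lem:root}, each branch there has the form
$\bigl(t\,g_0(t^n,v),\,g_1(t^n,v)\bigr)$, so it extends to a local
biholomorphism.

Since $U\setminus\{0\}$ is simply connected, each branch is single-valued on
it. By Proposition~\ref{prop:ball} its values lie in the closed unit ball of
$\C^2$, and by Hartogs' theorem it extends to $U$. Its Jacobian cannot
vanish at the origin alone. So the extension is a local biholomorphism on
all of $U$. In particular it is open, and its values lie in $\ch$.

These maps form a complex hyperbolic structure. Its holonomy group is
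$\rho(\Pi)=\Gamma_p$, because $Y^\circ/G$ is the complement of a divisor in
$X$, so that $\Pi$ maps onto the orbifold fundamental group of $X$.
\EPf

\subsection{Hypotheses -- completeness}

\begin{proposition}\label{prop:complete}
The metric on $X$ is complete.
\end{proposition}

\Pf
For $p=3,5,8,12$ the space $X$ is compact. Let $p=4$ or $6$, and suppose
that $X$ is incomplete. Then some path of finite length leaves every compact
set. We may move it off the branch locus, which has real codimension two,
and lift it to $Y^\circ$. The lift converges to a deleted point $L$.

Take affine coordinates $y\in\C^2$ centered at $L$, scaled so that every
mirror meeting $\{|y|<1\}$ passes through $L$. For $y$ on the path and close
to $L$, the punctured disk $\{ty:0<|t|<1/|y|\}$ lies in $Y^\circ$. Its circle
$|t|=1$ is a loop around the exceptional curve over $L$. As $\Phi$ is
continued along the path, the monodromy around this circle is one fixed
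element $T$. By Lemma~\ref{lem:local}, $T$ is unipotent and non-trivial, so
it fixes no point of $\ch$.

The circle has length $O(1/\log(1/|y|))$ in the Poincar\'e metric of the
punctured disk. By the Schwarz lemma, the distance from $\Phi(y)$ to
$T\Phi(y)$ tends to zero. But $\Phi(y)$ converges in $\ch$, because the path
has finite length. The limit is fixed by $T$, a contradiction.
\EPf

\subsection{Conclusion -- the six lattices}

By Theorem~\ref{thm:unif}, $\Gamma_p$ is discrete and
$X=\Gamma_p\backslash\ch$. This quotient is compact exactly when no point
was deleted, that is, for $p=3,5,8,12$.

The volume is finite in all cases. Indeed, $Y$ is covered by finitely many
sets $\{|z|,|w|<1/2\}$, taken in coordinate bidisks $\{|z|,|w|<1\}$ whose
axes contain all the boundary curves that they meet. By the Schwarz lemma,
$\Phi$ is Lipschitz for the product of the Poincar\'e metrics on
$\{0<|z|,|w|<1\}$. For that metric, $\{0<|z|,|w|<1/2\}$ has finite volume.
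So $\Gamma_p$ is a lattice.

\section{The remaining values of $p$}\label{sec:other}

The group $\Gamma_p$ is a subgroup of $\PU(2,1)$ only when $H$ is
non-degenerate and indefinite; we allow both signatures. This excludes
$p=\pm1$, where $H=0$, and $p=\pm2,-3$, where $H$ is definite
by~\eqref{eq:minors}. It also excludes $p=-7$, where
$q\bar\tau-1=\zeta+\zeta^3$ and so $\det H=0$.

\begin{proposition}
Suppose that $H$ is non-degenerate and indefinite, and that
$p\notin\{3,4,5,6,8,12\}$. Then $\Gamma_p$ is not discrete.
\end{proposition}

\Pf
The product $R_1R_2$ preserves the span of $\n_1,\n_2$. It acts there with
trace $a(2-|\tau|^2)=0$ and determinant $a^2$, so its square acts as $-a^2$.
Hence
$$
Z=-\bar a^2(R_1R_2)^2
$$
fixes $\n_1$ and $\n_2$, and has determinant $\lambda=-\bar q^{\,2}$. The
order of $\lambda$ is $n=2|p|/\gcd(p-4,8)$. Put $Z'=JZJ^{-1}$, which fixes
$\n_2$ and $\n_3$.

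If $\cos\theta\neq0$, then $Z$ and $Z'$ are complex reflections with
multiplier $\lambda$. Their polar vectors $v,v'$ belong to the basis dual to
$\n_1,\n_2,\n_3$, whose Gram matrix is $H^{-1}$, and they span the plane
$\n_2^\perp$. By~\eqref{eq:minors},
$$
c=c(v,v')=\frac{\xi}{4\cos^2\theta}\neq 1 .
$$
On $\n_2^\perp$, the product $Z^jZ'^j$ has determinant $\lambda^{2j}$ and
trace $2\lambda^j+(\lambda^j-1)^2c=\lambda^j(2-t_j)$, where
$t_j=|\lambda^j-1|^2c$. Since $|\lambda-1|=2|\cos\theta|$ and
$|\lambda+1|=2|\sin\theta|$, we find
$$
t_1=\xi,\qquad t_2=4\xi\sin^2\theta .
$$
By continuity in $\theta$, these formulas for the trace and determinant also
hold when $\cos\theta=0$. Note that if $7\nmid p$, then $\tau\notin\Q(q)$,
so $q$ and $\tau$ can be sent independently to any of their conjugates.

\smallskip\noindent{\bf Case $p\geqslant7$, $p\neq8,12,20$.}
Here $c>1$, and $c$ decreases as $p$ increases. So the quantity
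$\eta=4c\sin^2(\pi/n)$ is decreasing on each of the four progressions below,
and it suffices to evaluate it at the first term.
$$
\begin{array}{l|c|c}
p&n&\hbox{first value of }\eta\\ \hline
7,9,11,\ldots&2p&<0.73\\
10,14,18,\ldots&p&<0.79\\
16,24,32,\ldots&p/2&<0.85\\
28,36,44,\ldots&p/4&<0.91
\end{array}
$$
Thus $\eta<1$, and Lemma~\ref{lem:jorgensen} applies.

\smallskip\noindent{\bf Case $p=20$.}
We have $t_2\approx1.82$. The automorphism that fixes $\tau$ and sends $q$
to $q^3$ replaces $\theta$ by $3\theta$, and sends $t_2$ to a number close
to $15$. Lemma~\ref{lem:galois} applies.

\smallskip\noindent{\bf Case $p\leqslant-4$, $7\nmid p$.}
We have $t_1=3+\cos\theta-\sqrt7\,|\sin\theta|\in(0,4)$. Its conjugate
$3+\cos\theta+\sqrt7\,|\sin\theta|$ exceeds $4$, so Lemma~\ref{lem:galois}
applies.

\smallskip\noindent{\bf Case $p\leqslant-14$, $7\mid p$.}
Here $|\sin\theta|<\sqrt7/4$, so $\xi<4-\sqrt7\,|\sin\theta|<4\cos^2\theta$
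and $c<1$. Also $n\geqslant7$, so $4\sin^2(\pi/n)<1$.
Lemma~\ref{lem:jorgensen} applies.
\EPf

\section{Arithmeticity and Galois theory}\label{sec:arith}

We return to $p\in\{3,4,5,6,8,12\}$, and put $\L=\Q(\tau,q)$. In the basis
$\n_1,\bar a\n_2,\bar a^2\n_3$, the generators $aR_1$ and $\bar aJ$ become
$$
\begin{bmatrix}q&\tau&-\bar\tau\\0&1&0\\0&0&1\end{bmatrix},\qquad
\begin{bmatrix}0&0&\bar q\\1&0&0\\0&1&0\end{bmatrix}.
$$
The matrix of $H$ in this basis has entries in $\L$, and its principal
minors are unchanged. So $\Gamma_p$ is represented by matrices in
${\rm U}(H,\mathcal{O}_\L)$.

\subsection{Trace fields and commensurability}

The adjoint trace field $k$ of $\Gamma_p$ is contained in $\L\cap\R$. It
contains the numbers
$$
|\tr R_1|^2=5+4\cos\theta,\qquad
|\tr(R_1JR_1^{-1}J)|^2=|\bar q-\bar\tau|^2=\xi ,
$$
and hence $\cos\theta$ and $\sqrt7\sin\theta$. Therefore
$k(\sqrt{-7})=\L$ and $k=\L\cap\R$. The degree of $k$ is that of $\Q(q)$,
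namely $2$ or $4$.

The field $k$ determines $\L$, and $\L$ determines $\Q(q)$ as its largest
subfield unramified at $7$. The six fields $\Q(q)$ are distinct, except for
$p=3$ and $p=6$. Since $\Gamma_3$ is cocompact and $\Gamma_6$ is not, no two
of the six lattices are commensurable.

The field $k$ is not contained in $\Q(q)$, since it is real and has the same
degree. So it is ramified at $7$. If $k=\Q(\cos(2\pi/N))$, then $7$ divides
$N$, and $k$ contains the cubic field $\Q(\cos(2\pi/7))$. This is impossible
in degree $2$ or $4$. By Section~\ref{sec:criterion}, $\Gamma_p$ is not
commensurable to a Deligne--Mostow lattice.

\subsection{Arithmeticity}

Let $\sigma$ be the automorphism of $\L$ that fixes $q$ and sends $\tau$ to
$\bar\tau$. It changes the sign of $\sqrt7\sin\theta$, so it is not the
identity on $k$. By~\eqref{eq:minors}, the leading principal minors of
$H^\sigma$ are
$$
\alpha,\qquad-2\alpha\cos\theta,\qquad\alpha(4\cos^2\theta-\xi^\sigma).
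$$
For $p\geqslant4$ the second minor is not positive. So $H^\sigma$ is not
definite, and $\Gamma_p$ is non-arithmetic by
Proposition~\ref{prop:criterion}. For $p=3$ the field $k$ is quadratic, so
$\sigma$ is the only embedding to check, up to complex conjugation. The
minors are then $3$, $3$ and $3(\sqrt{21}-3)/2$. Hence $H^\sigma$ is
positive definite and $\Gamma_3$ is arithmetic. This completes the proof of
Theorem~\ref{thm:main}.

\end{document}
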